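# One linear fractional iterate in the unit ball: generators, rigidity and embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracci, Contreras and Díaz-Madrigal characterized the generator of a semigroup on $\mathbb B^n$ all of whose iterates are linear fractional, and showed that one such iterate suffices when $n=1$. We find the optimal spectral condition under which one iterate suffices, in every dimension and for every dynamical type. We also ask whether a linear fractional map that lies in a holomorphic semigroup must lie in a linear fractional one. This holds for all elliptic maps exactly when $n=1$, for all hyperbolic maps exactly when $n\le2$, and for all parabolic maps in every dimension. We obtain necessary and sufficient embedding criteria for all parabolic linear fractional maps of $\mathbb B^n$ and all non-elliptic ones of $\mathbb B^2$.

## 1. Known and new results

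A *semigroup* is a continuous one-parameter semigroup of holomorphic self-maps. We abbreviate "linear fractional" to LF. A semigroup is LF if all its elements are. A map $\varphi$ *embeds* in $(\varphi_t)$ if $\varphi=\varphi_1$. Elements of semigroups are injective, so we consider only injective LF maps.

### Previous work

The main theorem of Bracci, Contreras and Díaz-Madrigal [3, Theorem 0.2] says that a semigroup on $\mathbb B^n$ is LF if and only if its generator has the form
$$G(x)=\xi-\langle x,\xi\rangle x-Mx-\langle x,\eta\rangle x,\qquad |\langle \eta,y\rangle|\le \operatorname{Re}\langle My,y\rangle\quad(|y|=1).\tag{1}$$
For $n=1$ they prove that one LF iterate forces (1), and they solve the embedding problem for LF maps.

For $n>1$, Bracci, Elin and Shoikhet [5] prove that one LF iterate suffices for semigroups with an attracting interior fixed point and diagonal linear part, under nonresonance conditions. They also give a resonant counterexample.

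Chen and Zhou [6] characterize the elliptic maps that embed in LF semigroups, and give an elliptic non-LF semigroup containing a linear map with a unimodular eigenvalue. For non-elliptic maps they give sufficient conditions for embedding. Pilla [7] constructs fractional iterates in dimension two.

The arXiv version of [6] also asserts that an attracting elliptic LF map can embed only in LF semigroups, and deduces a criterion for embedding in an arbitrary semigroup. The argument assumes that iterates of a nonlinear polynomial map have unbounded degree, which fails for triangular maps. Theorem 2(c) below shows that this criterion is not necessary.

### Setting

Put
$$\mathbb H^n=\{(z,w)\in\mathbb C\times\mathbb C^{n-1}:\rho>0\},\qquad \rho=\operatorname{Re}z-|w|^2 .$$
We use the following standard facts ([1], [3, Theorem 1.1], [4, Section 4]).

If one $\varphi_t$ with $t>0$ is an automorphism, then all are. A semigroup either has a common fixed point in $\mathbb B^n$ (the *elliptic* case), or all $\varphi_t$ with $t>0$ are fixed-point free and share a boundary Denjoy–Wolff point. In the second case, send that point to $\infty$ by a Cayley transform onto $\mathbb H^n$. The boundary dilation coefficient of $\varphi_t$ is $\lambda^{-t}$ for some $\lambda\ge1$, and Julia's lemma gives
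$$\rho\circ\varphi_t\ge\lambda^t\rho.\tag{2}$$
The type is *hyperbolic* if $\lambda>1$ and *parabolic* if $\lambda=1$. An LF map with Denjoy–Wolff point $\infty$ and coefficient $\lambda^{-1}$ is affine:
$$\varphi(z,w)=(\lambda z+\ell(w),\ \sqrt\lambda\,Aw+w^0),\qquad \ell\text{ affine},\quad \|A\|\le1 .\tag{3}$$

The *multipliers* $a_j$ of a non-elliptic LF map are the $n-1$ eigenvalues of $A$. Those of an elliptic LF map are the $n$ eigenvalues of its derivative at a fixed point. A multiplier is *contracting* if $|a_j|<1$.

A parabolic LF map is *transversal* if $\varphi(z,w_*)\equiv(z+c,w_*)$ for some $w_*$ and some $c$ with $\operatorname{Re}c>0$. By the normal form in Section 2, $c$ does not depend on $w_*$.

**Definition.** An LF map is *nonresonant* in the following cases, where $\alpha$ denotes a multi-index.

* It is elliptic, and $a_j\ne a^\alpha$ whenever $|a_j|<1$ and $|\alpha|\ge2$.
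* It is transversal parabolic, and $a_j\ne e^{-\mu c}a^\alpha$ for all $j$, all real $\mu>0$ and all $|\alpha|\ge0$.
* It is hyperbolic or non-transversal parabolic, and has no contracting multiplier.

### New results

**Theorem 1.** Let $n\ge1$.

(a) If a semigroup on $\mathbb B^n$ has one nonresonant LF iterate $\varphi_{t_0}$ with $t_0>0$, then it is LF, and its generator has the form (1).

(b) The condition is optimal. For every resonant LF map there is an LF map with the same type, multipliers, $\lambda$, transversality and $c$ that embeds in a semigroup whose generator is not of the form (1).

For $n=1$ every map is nonresonant, so (a) contains the rigidity theorem of [3]. Its attracting elliptic case is essentially due to [5].

For example, consider $(z,w)\mapsto(z+c,aw)$ on $\mathbb H^2$, with $\operatorname{Re}c>0$ and $0<|a|<1$. The theorem and its proof show that this map embeds in a non-LF semigroup exactly when $a$ lies on the spiral $\{e^{-\mu c}:\mu>0\}$.

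When rigidity fails, one can still ask for a generator of the form (1) with the same time-one map.

**Theorem 2.** Suppose an LF self-map of $\mathbb B^n$ embeds in a semigroup. It also embeds in an LF semigroup in each of the following cases.

(a) It is parabolic.

(b) It is hyperbolic, and either it has at most one contracting multiplier, or its contracting multipliers have pairwise distinct moduli and none equals $\lambda^{-1/2}$.

On the other hand:

(c) For each $n\ge2$ there is an elliptic LF map, and for each $n\ge3$ a hyperbolic LF map, that embeds in a semigroup but in no LF semigroup.

Together with the case $n=1$, this gives the dimension thresholds stated in the abstract. Explicit criteria are in Theorem 3. Theorem 1(b) expresses optimality in terms of the listed invariants; we do not claim that every individual resonant map lies in a non-LF semigroup.

In the proofs we rescale time so that $t_0=1$ and write $\varphi=\varphi_1$. For Theorem 1(a), by [3], it suffices to show that $\varphi_t$ is LF for $0\le t\le1$.

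## 2. Normal forms and embedding criteria

A contraction splits orthogonally as $A=U\oplus B$, where $U$ is diagonal unitary and $B$ has spectral radius less than $1$. Write $w=(u,v)\in\mathbb C^p\times\mathbb C^m$ accordingly. Along some sequence $j\to\infty$ we have $A^j\to I\oplus0$.

For the map (3), the function $q=\rho\circ\varphi-\lambda\rho$ is independent of $z$, nonnegative, and real-affine in $u$. Hence it depends only on $v$. The automorphisms $(z,w)\mapsto(z+2\langle w,y\rangle+|y|^2,w+y)$ let us move the origin of $w$. Put
$$\rho_0(\zeta,u)=\operatorname{Re}\zeta-|u|^2,\qquad H_0=\{\rho_0>0\}.$$

**Parabolic maps.** Choose the origin so that $w^0=(b,0)$ with $Ub=b$. Since $q$ is independent of $u$,
$$\varphi(z,u,v)=(z+2\langle u,b\rangle+|b|^2+c+l(v),\ Uu+b,\ Bv),$$
where $l$ is linear and $\kappa:=\operatorname{Re}c=q(0)\ge0$. Set $k=l\circ(I-B)^{-1}$ and $\zeta=z+k(v)$. In the coordinates $(\zeta,u,v)$,
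$$\varphi=\Phi\times B,\qquad \Phi(\zeta,u)=(\zeta+2\langle u,b\rangle+|b|^2+c,\ Uu+b),\qquad \rho_0\circ\Phi=\rho_0+\kappa.\tag{4}$$
Transversality means $b=0$ and $\kappa>0$.

**Hyperbolic maps.** Choose the origin of $u$ so that
$$\varphi=(\lambda z+\ell(v),\ \sqrt\lambda\, Uu,\ \psi(v)),\qquad \psi(v)=Tv+d,\quad T=\sqrt\lambda\, B.$$
Since $\lambda\ne1$ and $\lambda$ is not an eigenvalue of $T$, there is an affine function $k$ with $\lambda k-k\circ\psi=\ell$. With $\zeta=z+k(v)$,
$$\varphi=\Phi\times\psi,\qquad \Phi(\zeta,u)=(\lambda\zeta,\sqrt\lambda\,Uu).\tag{5}$$

In both cases
$$\rho=\rho_0(\zeta,u)-P(v),\qquad P(v)=|v|^2+\operatorname{Re}k(v).$$
Choose a diagonal unitary group $U_t$ with $U_1=U$, fixing $b$ in the parabolic case. Then $\Phi$ is the time-one map of
$$\Phi_t=(\zeta+2t\langle u,b\rangle+t^2|b|^2+tc,\ U_tu+tb),\quad\text{respectively}\quad \Phi_t=(\lambda^t\zeta,\lambda^{t/2}U_tu).$$
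These groups satisfy $\rho_0\circ\Phi_t=\rho_0+\kappa t$ and $\rho_0\circ\Phi_t=\lambda^t\rho_0$, respectively.

**Theorem 3.** (a) A parabolic LF map embeds in a semigroup if and only if there is a matrix $L$ with
$$e^L=B,\qquad 2\operatorname{Re}\langle Lv,v\rangle+\operatorname{Re}k(Lv)\le\kappa\quad(v\in\mathbb C^m).\tag{6}$$

(b) A hyperbolic LF map as in Theorem 2(b) embeds in a semigroup if and only if there is a complex affine vector field $X$ on $\mathbb C^m$ with
$$e^X=\psi,\qquad dP(X)\le(\log\lambda)P\quad\text{on }\mathbb C^m.\tag{7}$$

Conditions (6) and (7) give $P\circ e^{tL}\le P+\kappa t$ and $P\circ e^{tX}\le\lambda^tP$. So $\Phi_t\times e^{tL}$, respectively $\Phi_t\times e^{tX}$, is an LF semigroup containing $\varphi$. It remains to prove necessity, and Theorem 2(a,b) will then follow.

For instance, suppose $B=\operatorname{diag}(b_j)$ has distinct entries and $l(v)=\sum l_jv_j$. Then $L$ is diagonal and principal logarithms are optimal, so (6) becomes
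$$\sum_j\frac{|l_j|^2\,|\operatorname{Log}b_j|^2}{8\,|1-b_j|^2\log(1/|b_j|)}\le\kappa .$$

## 3. Parabolic maps

Let $\varphi=\varphi_1$ be parabolic and LF. Applying (2) to $\varphi_t$ and $\varphi_{1-t}$ gives the key estimate
$$0\le\rho\circ\varphi_t-\rho\le q(v)\qquad(0\le t\le1).\tag{8}$$

### 3.1. Two Liouville lemmas

**Lemma 4.** Let $F:\mathbb C^n\to\mathbb C^n$ be entire, commute with $\varphi$, and satisfy $0\le\rho\circ F-\rho\le q$. Then $F=(z+f(w),g(w))$ with $f$ and $g$ affine.

*Proof.* Write $F=(z+f,g)$ and
$$h=\rho\circ F-\rho=\operatorname{Re}f-|g|^2+|w|^2.$$
For fixed $w$, the function $|g|^2-\operatorname{Re}f$ is bounded and subharmonic in $z\in\mathbb C$, hence constant. Its Laplacian is $4|\partial_zg|^2$. So $g$, and then $f$, is independent of $z$.

The mean of $|g|^2$ over the sphere $|w|=R$ is $O(R^2)$, because $\operatorname{Re}f$ has constant mean. Hence $g$ is affine. Now $\operatorname{Re}f=O(1+|w|^2)$, so $f$ is a polynomial of degree at most two. Let $f_2$ be its quadratic part.

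Commutation with $\varphi$ gives $f_2\circ A=f_2$, and hence $f_2(u,v)=f_2(u,0)$. On $v=0$, the real polynomial $h$ is bounded, hence constant. Its part of bidegree $(2,0)$ is $f_2(u,0)/2$. Thus $f_2=0$. ∎

**Lemma 5.** For $y\in H_0$ and $0\le t\le1$, write $\varphi_t(y,0)=(\Theta_t(y),\gamma_t(y))$ in the coordinates (4). Then $\Theta_t(\zeta,u)=(\zeta+f_t(u),g_t(u))$ with $f_t,g_t$ affine, and $\rho_0\circ\Theta_t-\rho_0$ is constant.

*Proof.* Commutation gives $\Theta_t\Phi=\Phi\Theta_t$ and $\gamma_t\circ\Phi=B\gamma_t$. Evaluating (8) at $(\Phi^jy,0)$ gives
$$0\le\rho_0(\Theta_ty)-\rho_0(y)-P(B^j\gamma_t(y))\le\kappa .$$
Letting $j\to\infty$, we get $0\le\rho_0\circ\Theta_t-\rho_0\le\kappa$.

If $\kappa>0$, then $\bigcup_j\Phi^{-j}H_0=\mathbb C^{1+p}$. The maps $\Phi^{-j}\Theta_t\Phi^j$ extend $\Theta_t$ to an entire map satisfying the same inequality. Apply Lemma 4 to $\Phi$. The difference $\rho_0\circ\Theta_t-\rho_0$ is then a bounded polynomial, hence constant.

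If $\kappa=0$, write $\Theta_t=(\zeta+f,g)$, so that $|g|^2-|u|^2=\operatorname{Re}f$. Comparing Levi forms shows that $\partial_\zeta g=0$ and that $\partial_ug$ is everywhere an isometry. A holomorphic vector function of constant norm is constant, so $g$ is affine. Then $\operatorname{Re}f$ is a real-affine function of $u$, so $f$ is affine in $u$. ∎

### 3.2. Theorem 1(a) for parabolic maps

If $m=0$, Lemma 5 is the assertion. For the transversal case we need one more lemma.

**Lemma 6.** Let $h$ be holomorphic on $\operatorname{Re}\zeta>x_0>0$, with values in a finite-dimensional space, and let $\|h(\zeta)\|\le C|\zeta|^N$. Suppose $h(\zeta+c)=Mh(\zeta)$, where $\operatorname{Re}c>0$ and no number $e^{-\mu c}$ with $\mu>0$ is an eigenvalue of $M$. Then $h$ is a polynomial.

*Proof.* Take $N$ to be a nonnegative integer. The function $\zeta^{-N-1}h$ lies in the Hardy space $H^2$ of the half-plane. By the Paley–Wiener theorem and differentiation, $h$ is the Laplace transform of a distribution $\nu$ supported in $[0,\infty)$. Uniqueness of Laplace transforms gives $(e^{-\mu c}I-M)\nu(\mu)=0$. So $\nu$ is supported at $0$, and $h$ is a polynomial. ∎

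Let $\varphi(\zeta,w)=(\zeta+c,Aw)$ be transversal and nonresonant. Let $F=\varphi_t$ with $0\le t\le1$. In the ball, the Schwarz–Pick lemma gives $1-|F(x)|^2\ge\varepsilon(1-|x|^2)$ for some $\varepsilon>0$. Under the Cayley transform, $1-|x|^2=4\rho/|z+1|^2$. Thus (8) gives
$$|z\circ F+1|^2\le C|z+1|^2(1+q/\rho).$$

Fix a large $x_0$. On the region $\operatorname{Re}\zeta\ge x_0$, $|w|^2\le\frac14\operatorname{Re}\zeta$, we have $\rho\ge\frac12\operatorname{Re}\zeta$ and $q\le C\rho$. Hence $|w\circ F|^2\le|z\circ F|\le C|\zeta|$ there.

Write $F=(\zeta+\sum f_r,\ \sum g_r)$ in the coordinates $(\zeta,w)$, where $f_r(\zeta)$ and $g_r(\zeta)$ are homogeneous polynomials of degree $r$ in $w$. Cauchy's estimates give
$$\|f_r(\zeta)\|\le C_r|\zeta|(\operatorname{Re}\zeta)^{-r/2},\qquad \|g_r(\zeta)\|\le C_r|\zeta|^{1/2}(\operatorname{Re}\zeta)^{-r/2}.\tag{9}$$
Commutation with $\varphi$ gives
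$$f_r(\zeta+c)=f_r(\zeta)\circ A^{-1},\qquad g_r(\zeta+c)=A\,g_r(\zeta)\circ A^{-1}.$$
The operators on the right have eigenvalues $a^{-\alpha}$ and $a_ja^{-\alpha}$, with $|\alpha|=r$. None equals $e^{-\mu c}$ with $\mu>0$: the former have modulus at least $1$, and the latter are excluded by nonresonance. By Lemma 6, all $f_r$ and $g_r$ are polynomials in $\zeta$.

Let $\zeta\to+\infty$ along the real axis in (9). We find that $f_r=0$ for $r\ge3$, that $g_r=0$ for $r\ge2$, and that $f_1,f_2,g_0,g_1$ are independent of $\zeta$. The periodic polynomial $f_0$ is also constant. So $F$ is entire and $\rho\circ F-\rho$ depends only on $w$. Therefore (8) holds on $\mathbb C^n$, and Lemma 4 shows that $F$ is affine. ∎

### 3.3. Proof of Theorem 3(a)

We translate the semigroup to infinity and pass to a limit. The limit need not be continuous in time. The next lemma repairs this, by an argument familiar from the embedding theory of infinitely divisible laws.

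**Lemma 7.** Let $S$ be a closed subsemigroup of $GL_N(\mathbb C)$. Let $M_t\in S$, $t\ge0$, satisfy $M_{s+t}=M_sM_t$, and suppose $\{M_t:0\le t\le1\}$ is relatively compact in $GL_N(\mathbb C)$. Then $M_1=e^Z$ for some $Z$ with $e^{tZ}\in S$ for all $t\ge0$.

*Proof.* Extend $M_t$ to $t\in\mathbb R$ by taking inverses. The closure $\Gamma$ of its image is an abelian Lie group. Let $K\subset S$ be the set of limits of sequences $M_{t_j}$ with $0\le t_j\to0$. It is a compact subsemigroup of a group, hence a group. Limit points of $M_{t_j/r}$ show that $K$ is divisible. Its finite component group is therefore trivial, so $K$ is a torus.

By relative compactness, the homomorphism $t\mapsto M_tK\in\Gamma/K$ is continuous at $0$, hence everywhere. Thus $M_tK=e^{tX}K$ for some $X\in\operatorname{Lie}\Gamma$. Write $M_1=e^Xe^Y$ with $Y\in\operatorname{Lie}K$. Then $e^{t(X+Y)}\in M_tK\subset S$ for $t\ge0$. ∎

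The translation $\tau_R(z,w)=(z+R,w)$ commutes with $\varphi$. So
$$F_{t,R}=\tau_R^{-1}\varphi_t\tau_R$$
is a semigroup on $\{\rho>-R\}$ that has time-one map $\varphi$ and satisfies (8).

We claim that $F_{t,R}$ is bounded on each compact subset of $\mathbb C^n$, uniformly for $0\le t\le1$ and large $R$. Write $F_{t,R}=(z+f,g)$. All bounds below are uniform in $t$ and $R$.

By (8), $|g|^2-\operatorname{Re}f$ is locally bounded. Its Laplacian is $4\sum_j|\partial_jg|^2$. Integrating against a cutoff function and using the mean value inequality shows that $dg$ is locally bounded.

The $v$-component of $g$ satisfies
$$(B-I)g^v(0)=g^v(\varphi(0))-g^v(0).$$
The right side is bounded, so $g^v(0)$ is bounded. By Lemma 5, the $(\zeta,u)$-component of $F_{t,R}(0)$ is
$$\Theta_t(R,0)-(R,0)=\Theta_t(1,0)-(1,0),$$
which is bounded too. Hence $F_{t,R}(0)$ is bounded. It follows that $g$, then $\operatorname{Re}f$, and then $f$ are locally bounded. This proves the claim.

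Fix a free ultrafilter on the integers $R\ge1$. By Montel's theorem, $F_{t,R}$ converges along it, locally uniformly, to an entire map $\Psi_t$ for each $t\in[0,1]$. Composing with powers of $\varphi$ gives convergence for all $t\ge0$. The limits satisfy $\Psi_{s+t}=\Psi_s\Psi_t$, $\Psi_1=\varphi$ and (8). By Lemma 4 they are affine.

For $t\in[0,1]$, the maps $\Psi_t$ and $\Psi_t^{-1}=\varphi^{-1}\Psi_{1-t}$ have bounded coefficients. Apply Lemma 7 to the closed subsemigroup of $GL_{n+1}(\mathbb C)$ formed by the invertible affine maps $\Psi$ with $\rho\circ\Psi\ge\rho$. We obtain a continuous affine semigroup on $\mathbb H^n$ with time-one map $\varphi$.

The matrix of $\Phi$ has unimodular spectrum, disjoint from that of $B$. The new semigroup commutes with $\Phi\times B$, so it has the form $\Theta_t\times e^{tL}$. By Lemma 5 and additivity in $t$, we have $\rho_0\circ\Theta_t-\rho_0=\kappa t$. Now (2) gives $P(e^{tL}v)\le P(v)+\kappa t$. Differentiating at $t=0$ gives (6). ∎

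## 4. Hyperbolic maps

### 4.1. Theorem 1(a) for hyperbolic maps

We use the coordinates (5) and extend the semigroup to the model domain of $\varphi$, in the spirit of [2]. The sequence $\lambda^{-j}\rho\circ\varphi^j=\rho_0-\lambda^{-j}P\circ\psi^j$ increases to $\rho_0$. Hence
$$\bigcup_j\varphi^{-j}(\mathbb H^n)=H_0\times\mathbb C^m .$$
The formulas $\varphi^{-j}\varphi_t\varphi^j$ extend the semigroup to this domain.

By Liouville's theorem, the $H_0$-component $\Theta_t$ of $\varphi_t$ is independent of $v$. It is a semigroup with $\Theta_1=\Phi$, so it consists of automorphisms. These permute the two boundary fixed points $0,\infty$ of $\Phi$, so $\Theta_t=\Theta_{t/2}^2$ fixes both. Therefore
$$\Theta_t(\zeta,u)=(\lambda^t\zeta,\lambda^{t/2}V_tu)$$
with $V_t$ unitary. If $m=0$, this proves Theorem 1(a). ∎

### 4.2. Proof of Theorem 3(b)

Assume $m\ge1$. For real $s\le t$, define entire maps $g_{t,s}$ of $\mathbb C^m$ by
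$$\varphi_{t-s}(\lambda^s,0,v)=(\lambda^t,0,g_{t,s}(v)).$$
They depend smoothly on $(t,s)$ and satisfy
$$g_{s,s}=\mathrm{id},\quad g_{t,r}g_{r,s}=g_{t,s},\quad g_{s+1,s}=\psi,\quad g_{t+1,s+1}=\psi g_{t,s}\psi^{-1}.\tag{10}$$
By (2),
$$P(g_{t,s}(v))\le\lambda^{t-s}P(v)\qquad\text{whenever }P(v)<\lambda^s.\tag{11}$$

**An affine limit.** By hypothesis, either $\psi$ has a unique fixed point $v_*$, or $m=1$ and $\psi(v)=v+d$. In the latter case put $v_*=0$. In both cases $|\psi^jv_*|=O(j)$. Let $h_{t,s}$ be the first-order Taylor polynomial of $g_{t,s}$ at $v_*$.

Fix $s\le t$. By (11), $|g_{t+j,s+j}|=O(\lambda^{j/2})$ on $|v|^2\le\lambda^{s+j}/2$. So its second derivatives are $O(\lambda^{-j/2})$ on the ball of half that radius. Its first-order Taylor polynomial at $\psi^jv_*$ is $\psi^jh_{t,s}\psi^{-j}$. Hence, on compact sets,
$$g_{t+j,s+j}-\psi^jh_{t,s}\psi^{-j}=O(j^2\lambda^{-j/2}).\tag{12}$$

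Represent affine maps and affine vector fields by matrices of size $m+1$, and put $\mathcal A(M)=\psi M\psi^{-1}$. Let $W$ be the linear space of matrices with bounded forward $\mathcal A$-orbit. By (11) and (12), $h_{t,s}\in W$.

The operators $\mathcal A^j|_W$, $j\ge0$, are uniformly bounded, so $\mathcal A^{j_i}|_W\to\Pi$ for some sequence $j_i\to\infty$. Every element of $\Pi W$ has a bounded two-sided orbit, because $\mathcal A^j\Pi=\lim_i\mathcal A^{j+j_i}|_W$ for all $j\in\mathbb Z$. Put
$$\psi_{t,s}=\Pi h_{t,s}=\lim_i g_{t+j_i,s+j_i}.$$
These affine maps are smooth in $(t,s)$. They satisfy (10), and they satisfy the inequality in (11) for every $v$.

Let $X(s)=\partial_t\psi_{t,s}|_{t=s}\in\Pi W$. Then
$$\partial_t\psi_{t,s}=X(t)\psi_{t,s},\qquad X(s+1)=\mathcal AX(s),\qquad dP(X(s))\le(\log\lambda)P.$$

**Averaging.** Let $\bar X$ be a limit point of the bounded sequence $N^{-1}\int_0^NX(s)\,ds$. It commutes with $\psi$ and satisfies the inequality in (7).

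Suppose $\psi$ has a unique fixed point. Let $D(s)$ be the linear part of $X(s)$. The sequence $T^jD(s)T^{-j}$, $j\in\mathbb Z$, is bounded, and the eigenvalues of $T$ have distinct moduli. So $D(s)$ is diagonal in an eigenbasis of $T$, and is therefore $1$-periodic. From $\psi_{1,0}=\psi$ we get
$$T=\exp\int_0^1D(s)\,ds.$$
This integral is the linear part of $\bar X$. Commutation with $\psi$ gives $(I-T)\bar X(v_*)=0$, so $\bar X(v_*)=0$. Thus $e^{\bar X}=\psi$.

Suppose $m=1$ and $\psi(v)=v+d$ with $d\ne0$. Write $X(s)=D(s)v+E(s)$. Then $\mathcal A^jX(s)=D(s)(v-jd)+E(s)$, so boundedness forces $D=0$. Hence $E$ is $1$-periodic and $\bar X=\int_0^1E=d$, as required.

Finally, if $\psi=\mathrm{id}$, then $(\lambda-1)P=q\ge0$, and $X=0$ satisfies (7). ∎

## 5. Theorem 1(a) for elliptic maps

Move a common fixed point to $0$. Then $\varphi(x)=Ax/(1+\langle x,\eta\rangle)$, where $A=U\oplus B$ is a contraction and $x=(u,v)\in\mathbb C^p\times\mathbb C^m$.

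For a unit vector $u\in\mathbb C^p$, the map $s\mapsto\langle\varphi(su),Uu\rangle=s/(1+s\langle u,\eta\rangle)$ is a self-map of the disc. Schwarz's lemma gives $\langle u,\eta\rangle=0$. So $\eta$ lies in the $v$-space. The LF map
$$\sigma(x)=\frac{x}{1+\langle x,(I-B^*)^{-1}\eta\rangle}$$
fixes $\{v=0\}$ pointwise and satisfies $\sigma\varphi=A\sigma$.

The germs $F_t=\sigma\varphi_t\sigma^{-1}$ commute with $A$, hence with the limit $I\oplus0$ of a sequence of its powers. So their $u$-components are independent of $v$, and they preserve $\{v=0\}$. Thus $(\varphi_t)$ restricts to a semigroup of $\mathbb B^p$ with time-one map $U$. This restriction consists of automorphisms fixing $0$, so it is linear. The $u$-components of $F_t$ are therefore linear.

We finish by the lowest-order argument of [5]. Suppose the generator of $(F_t)$ is $Lx+G_r(x)+O(|x|^{r+1})$, with $G_r\ne0$ homogeneous of degree $r\ge2$. Then $G_r$ takes values in the $v$-space, and $L$ preserves the splitting because it commutes with $A$. Since $F_1$ is linear,
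$$\int_0^1e^{-sL}G_r(e^{sL}x)\,ds=0 .$$
Let $\beta_i$ be the eigenvalues of $L$, so that $e^{\beta_i}=a_i$. On homogeneous polynomials of degree $r$ with values in the $v$-space, this integral operator has eigenvalues $\int_0^1e^{s(\alpha\cdot\beta-\beta_j)}ds$, with $|\alpha|=r$ and $|a_j|<1$. One of them vanishes, so $\alpha\cdot\beta-\beta_j\in2\pi i\mathbb Z\setminus\{0\}$. Then $a_j=a^\alpha$, contradicting nonresonance.

Hence every $F_t$ is linear and every $\varphi_t$ is LF. This completes the proof of Theorem 1(a). ∎

## 6. Proof of Theorem 1(b)

Replace the given resonant map by its diagonal model. In the elliptic case this is $\operatorname{diag}(a_j)$ on $\mathbb B^n$, and we put $\lambda=1$. Otherwise it is $\Phi\times\sqrt\lambda\,B_0$ on $\mathbb H^n$, with $\zeta=z$, where $B_0$ is the diagonal matrix of contracting multipliers. All the listed invariants are unchanged.

A choice of logarithms $\beta_i$ of the multipliers gives an LF semigroup $\Psi_t$ containing the model, as in Section 2. Let $G_0$ be its generator and $\delta=\min_{|a_i|<1}(-\operatorname{Re}\beta_i)>0$. Let $v_j$ be a coordinate with contracting multiplier $a_j$.

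We perturb $G_0$ in one of two ways, using a bounded nonconstant holomorphic function $\chi$ on the domain. Elliptic instances of both occur in [5, 6].

**(M)** Suppose $\chi$ is independent of $v$ and $\chi\circ\Psi_t=e^{2\pi iNt}\chi$ for a nonzero integer $N$. The flow of $G_0+\varepsilon\chi v_j\partial_{v_j}$ differs from $\Psi_t$ only in the coordinate
$$v_j(t)=\lambda^{t/2}e^{\beta_jt}v_j\exp\Big(\varepsilon\chi\int_0^te^{2\pi iNs}ds\Big).$$
If $\varepsilon\|\chi\|_\infty\le\delta$, then $|v(t)|\le\lambda^{t/2}|v|$, so the domain is invariant.

**(A)** Suppose $\lambda=1$, and $\chi$ is entire, independent of $v_j$, and satisfies $\chi\circ\Psi_t=e^{(\beta_j+2\pi i)t}\chi$. The flow of $G_0+\varepsilon\chi\partial_{v_j}$ is complete on $\mathbb C^n$ and differs from $\Psi_t$ only in
$$v_j(t)=e^{\beta_jt}\Big(v_j+\varepsilon\chi\int_0^te^{2\pi is}ds\Big).$$
For a parabolic map with $\kappa>0$ and small $\varepsilon$, the domain is invariant, because in it
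$$\dot\rho\ge\kappa+2\delta|v|^2-2\varepsilon\|\chi\|_\infty|v|\ge0 .$$

In both constructions the time-one map is unchanged. It remains to choose $\chi$.

*Elliptic, with $a_j=a^\alpha$.* If $\alpha_j=0$, take $\beta_j=\alpha\cdot\beta-2\pi i$ and use (A) with $\chi=x^\alpha$. Here $|\chi|\le|v|$, so $|x|^2$ is nonincreasing along the flow when $\varepsilon\le\delta$. If $\alpha_j\ge1$, put $\gamma=\alpha-e_j\ne0$. Then $a^\gamma=1$, so $x^\gamma$ depends only on $u$. Choose the logarithms so that $\gamma\cdot\beta\neq0$, and use (M) with $\chi=x^\gamma$.

*Hyperbolic.* Use (M) with $\chi=z^{2\pi i/\log\lambda}$.

*Parabolic, with $b=0$ and $\kappa=0$.* Then $c$ is nonzero and purely imaginary. Use (M) with $\chi=e^{-2\pi z/|c|}$.

*Transversal, with $a_j=e^{-\mu c}a^\alpha$.* Since $|a^\alpha|>|a_j|$, we have $\alpha_j=0$. Take $\beta_j=-\mu c+\alpha\cdot\beta-2\pi i$ and use (A) with $\chi=e^{-\mu z}w^\alpha$. This function is bounded because $|w|^2<\operatorname{Re}z$.

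*Parabolic, with $b\ne0$.* Put $s=\langle u,b\rangle/|b|^2$ and $\xi=z-|b|^2s^2$. Then $s\circ\Psi_t=s+t$ and $\xi\circ\Psi_t=\xi+tc$. On $\mathbb H^n$ we have $\operatorname{Re}\xi>2|b|^2(\operatorname{Im}s)^2$. So for $\mu>0$ and $\nu\in\mathbb R$, the function $\chi=e^{-\mu\xi+i\nu s}$ is bounded and
$$\chi\circ\Psi_t=e^{(-\mu c+i\nu)t}\chi.$$
If $\kappa=0$, arrange $-\mu c+i\nu=2\pi i$ and use (M). If $\kappa>0$, arrange $-\mu c+i\nu=\beta_j+2\pi i$ and use (A).

In the non-elliptic cases the new generator is not affine, so by (3) the semigroup is not LF. In the elliptic case $n\ge2$, and the nonlinear part $\varepsilon x^\alpha e_j$ is not of the form $-\langle x,\eta\rangle x$. ∎

## 7. Proof of Theorem 2(c)

### 7.1. An elliptic example for $n\ge2$

Let $\mu=-\frac1{10}+i\pi$ and $\theta=1/(12\mu)$, so that $|\theta|<\frac1{36}$. Write $x=(x_1,x_2,x')$, $y_1=x_1+\theta$ and $y_2=x_2-\frac12$. Put
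$$G(x)=\Big(\mu y_1,\ -\tfrac15y_2-\tfrac1{20}y_1^2,\ -x'\Big).$$
As in (A), its time-one map is
$$\varphi:(y_1,y_2,x')\mapsto(-e^{-1/10}y_1,\ e^{-1/5}y_2,\ e^{-1}x').$$

We check that $G$ points into the ball. For $|x|=1$ put $x_1=\xi+i\eta$, $r=|x_1|$, $s=|x_2|$ and $Q=1-x_1^2/2$. Then
$$10\operatorname{Re}\langle G(x),x\rangle\le-r^2-2s^2-10|x'|^2+\tfrac56\xi+s|Q|+|\theta|.$$
We have
$$r^2+2s^2+10|x'|^2\ge\tfrac12+\tfrac12r^2+\tfrac32s^2,\qquad s|Q|\le\tfrac32s^2+\tfrac16|Q|^2,$$
and $|Q|^2\le1-\frac34\xi^2+\frac54\eta^2$. Therefore
$$10\operatorname{Re}\langle G(x),x\rangle\le-\tfrac13+\tfrac56\xi-\tfrac58\xi^2+|\theta|\le-\tfrac1{18}+|\theta|<0 .$$
So the elliptic LF map $\varphi$ embeds in a semigroup on $\mathbb B^n$.

Suppose it embeds in an LF semigroup. The matrices of that semigroup commute up to a scalar with the matrix of $\varphi$. The scalar is $1$, since the matrix of $\varphi$ has a unique eigenvalue of largest modulus. So they preserve its eigenspaces. On $x'=0$ the generator is therefore $G_0=(\mu_1y_1,\mu_2y_2,0)$, with
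$$\operatorname{Re}\mu_1=-\tfrac1{10},\qquad|\mu_1|\ge|\mu|,\qquad\operatorname{Re}\mu_2=-\tfrac15 .$$
Take $r=\frac{12}{13}$ and $s=\frac5{13}$. For suitable arguments of $x_1$ and $x_2$,
$$10\operatorname{Re}\langle G_0(x),x\rangle=-r^2-2s^2+10|\mu_1\theta|r+5|\mu_2|s\ge-\tfrac{194}{169}+\tfrac{15}{13}=\tfrac1{169}>0 .$$
This contradicts invariance of the closed ball.

### 7.2. A hyperbolic example for $n\ge3$

Let
$$S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \Delta=\operatorname{diag}(100,1),\qquad R=\Delta S\Delta^{-1}=\begin{pmatrix}0&100\\1/100&0\end{pmatrix}.$$
We show that, for large $\lambda$, the map
$$\varphi(z,u,v)=(\lambda z,\ \sqrt\lambda\,u,\ \sqrt\lambda\,e^{-40}Rv),\qquad u\in\mathbb C^{n-3},\ v\in\mathbb C^2,$$
has the required properties.

**It embeds in no LF semigroup.** Otherwise (3) gives a contraction semigroup with time-one map $I\oplus e^{-40}R$. By commutation it preserves the $v$-plane. Write its restriction as $e^{tL}$. Since $L$ commutes with $R$ and $e^L=e^{-40}R$, we have
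$$L=xI+\tfrac{i\pi N}2R,\qquad \operatorname{Re}x=-40,\quad N\text{ odd}.$$
The largest eigenvalue of $(L+L^*)/2$ is $-40+\frac{\pi|N|}4\big(100-\frac1{100}\big)>0$. This is impossible for a contraction semigroup.

**It embeds in a holomorphic semigroup.** Define a norm on $2\times2$ matrices by
$$\mathcal N(Z)=\max\big(\|\Delta Z\Delta^{-1}\|,\ \|\Delta SZS\Delta^{-1}\|\big).$$
It equals $\|Z\|$ for diagonal $Z$. For the matrix units, $\mathcal N(E_{12}/100)=\mathcal N(E_{21}/100)=1$. Now
$$S=\operatorname{diag}(1,-1)(I+E_{12})(I-E_{21})(I+E_{12}),$$
$$I+E_{12}=\Delta e^{E_{12}/100}\Delta^{-1},\qquad I-E_{21}=\Delta^{-1}e^{-E_{21}/100}\Delta .$$
So $S$ is a product of exponentials $e^{Z_i}$ with
$$\sum\mathcal N(Z_i)\le\pi+3(1+2\log100)<34 .$$
Hence there is a piecewise smooth path $y:[0,1]\to GL_2(\mathbb C)$ from $I$ to $S$ with $\mathcal N(y'y^{-1})<34$.

Extend it by $y(s+1)=Sy(s)$ and put $Y_0=\Delta y\Delta^{-1}$. Then $Y_0$ is Lipschitz and $2$-periodic, $Y_0(s+1)=RY_0(s)$, and $\|Y_0'Y_0^{-1}\|<34$ almost everywhere.

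Let $Y=K*Y_0$, where $K$ is a Fejér kernel of period $2$ and high order. Then $Y$ is a trigonometric polynomial, uniformly close to $Y_0$, with $Y(s+1)=RY(s)$. For real $s$,
$$\|Y'(s)Y(s)^{-1}\|\le34\int K(r)\,\|Y_0(s-r)Y(s)^{-1}\|\,dr<35,$$
since the integral tends to $1$ uniformly as the order grows. By periodicity, $Y$ is invertible and $\|Y'Y^{-1}\|<40$ on some strip $|\operatorname{Im}s|<\varepsilon$.

Choose $\lambda$ with $\pi/(2\log\lambda)<\varepsilon$. For $\operatorname{Re}z>0$, the point $s=\operatorname{Log}z/\log\lambda$ lies in that strip. Define
$$\varphi_t(z,u,v)=\big(\lambda^tz,\ \lambda^{t/2}u,\ \lambda^{t/2}e^{-40t}\,Y(s+t)Y(s)^{-1}v\big).$$
Gronwall's inequality gives $\|Y(s+t)Y(s)^{-1}\|\le e^{40t}$ for $t\ge0$, so $\varphi_t$ maps $\mathbb H^n$ into itself. The semigroup law is immediate, and $Y(s+1)=RY(s)$ gives $\varphi_1=\varphi$. ∎

## References

[1] M. Abate, *Iteration Theory of Holomorphic Maps on Taut Manifolds*, Mediterranean Press, 1989.

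[2] L. Arosio, F. Bracci, *Canonical models for holomorphic iteration*, Trans. Amer. Math. Soc. 368 (2016); arXiv:1401.6873.

[3] F. Bracci, M. D. Contreras, S. Díaz-Madrigal, *Infinitesimal generators associated with semigroups of linear fractional maps*, J. Anal. Math. 102 (2007); arXiv:math/0601665.

[4] F. Bracci, M. D. Contreras, S. Díaz-Madrigal, *Classification of semigroups of linear fractional maps in the unit ball*, Adv. Math. 208 (2007).

[5] F. Bracci, M. Elin, D. Shoikhet, *Normal forms and linearization of holomorphic dilation type semigroups in several variables*, arXiv:0812.4544.

[6] R.-Y. Chen, Z.-H. Zhou, *On embedding problem of linear fractional maps on the unit ball of* $\mathbb C^N$, arXiv:1008.2673.

[7] M. R. Pilla, *One parameter semigroups in two complex variables*, arXiv:2106.10585.
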